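# Exact Algorithms and Approximation Schemes for Open Shops with Unavailability Intervals

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the resumable open shop problem, each machine is unavailable during some given time intervals, called holes, and an interrupted operation continues when its machine returns. Minimizing the makespan is NP-hard already for two machines and one hole. To our knowledge, pseudo-polynomial algorithms and a fully polynomial-time approximation scheme (FPTAS) were known only in that case.

We first prove a structural theorem for open shops in which every job has at most two operations. It yields a pseudo-polynomial algorithm for any fixed number of machines and arbitrarily many holes. We then settle the existence of an FPTAS in the two remaining approximable cases of the two-machine problem. With one hole on each machine there is an FPTAS. With two holes on the same machine there is none, unless P = NP. Finally, we obtain a pseudo-polynomial algorithm and an FPTAS for the classical open shop on any fixed number of machines, provided that only a fixed number of jobs have more than two operations.

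## 1 Introduction

The open shop is one of the basic models of machine scheduling. Each job has one operation on each of several machines, and these may be executed in any order, but not at the same time. The aim is to minimize the makespan. Gonzalez and Sahni [GS76] solved the problem in linear time for two machines and proved it NP-hard for three.

Machines are often withdrawn for maintenance or reserved for other work. Breit, Schmidt and Strusevich [BSS01] therefore introduced the two-machine open shop with unavailability intervals, or *holes*, in which interrupted operations are resumed without penalty. A single hole makes this problem NP-hard. Polynomial-time approximation schemes (PTAS) exist if each machine has one hole, or if all holes are on one machine [KSBS06]. For the other hole patterns, no constant ratio is achievable unless P = NP [BSS01, KSBS06].

This leaves two questions. Can the two schemes be made fully polynomial? And does the problem become strongly NP-hard when there are many holes, as the two-machine flow shop does [KBF+02]? After twenty years, the first question was recently answered for a single hole [LYL+26].

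In this paper we answer both questions in full. Our main tool applies to any number of machines when jobs have at most two operations. It shows that, once one number per machine is known, the processing times and the route of a job determine a moment between its start and its completion.

### 1.1 Our Contribution

Let $P$ be the total processing time and $|I|$ the binary length of the input.

- For $m$ machines, at most two operations per job and arbitrarily many holes, we compute an optimal schedule in time $P^{O(m)}\,\mathrm{poly}(|I|)$. In particular, the resumable two-machine open shop is not strongly NP-hard unless P = NP.
- We give an FPTAS for two machines with one hole each. We rule out an FPTAS for two holes on one machine, unless P = NP.
- We give a pseudo-polynomial algorithm and an FPTAS for the classical problem $Om\,||\,C_{\max}$ when the number of jobs with three or more operations is fixed.

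The resulting classification for two machines is as follows. Negative entries assume P ≠ NP.

| Holes on the two machines | Exact solution | Approximation |
|---|---|---|
| $1$ and $0$ | pseudo-polynomial [LBB02] | FPTAS [LYL+26] |
| $1$ and $1$ | pseudo-polynomial (new) | FPTAS (new) |
| $\ge2$ and $0$ | pseudo-polynomial (new) | PTAS [KSBS06], no FPTAS (new) |
| $\ge2$ and $\ge1$ | pseudo-polynomial (new) | no constant ratio [BSS01, KSBS06] |

### 1.2 Previous Work

For one hole, Breit et al. [BSS01] gave a $4/3$-approximation, and Lorigeon et al. [LBB02] gave a pseudo-polynomial dynamic program based on Johnson's order. Lu et al. [LYL+26] improved this program and derived an FPTAS by rounding its states while keeping one quantity exact, a device familiar from the knapsack problem [IK75]. Our Lemma 3.5 is a version of that technique. With two holes, several constraints must be met exactly, and our main task is to reduce them to one quantity for each of two disjoint sets of jobs.

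Without holes, Sevastianov and Woeginger [SW98] gave a PTAS for every fixed $m$. The existence of a pseudo-polynomial algorithm for fixed $m\ge3$ is a question from the 1970s; see [Woe18] and [LS20, Open problem 12.1]. We answer it for the class of instances described above, and not in general. The idea of merging jobs into a few larger ones was used for open shops by Sevastianov and Tchernykh [ST98].

## 2 Balanced Schedules

There are $n$ jobs and $m$ machines. Job $j$ has an operation of integer length $p_{ij}\ge0$ on machine $i$. Operations of length zero, and jobs without operations, are ignored. Let $L_i=\sum_j p_{ij}$. Each machine has finitely many holes, with integer endpoints.

Let $W_i(t)$ be the time for which machine $i$ is available in $[0,t]$, and put
$$\varphi_i(x)=\min\{t: W_i(t)=x\},\qquad \psi_i(x)=\max\{t: W_i(t)=x\}.$$
For $z>0$ we have $\varphi_i(x)\le\psi_i(x)<\varphi_i(x+z)$ and $\psi_i(x+z)\ge\psi_i(x)+z$.

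A schedule gives each operation an interval $(x,x+p_{ij}]$ of *positions* on its machine. The operation then *runs* from time $\psi_i(x)$ to time $\varphi_i(x+p_{ij})$. Operations on one machine have disjoint positions. The running intervals of one job have disjoint interiors, so an interrupted job waits at its machine.

Given feasible orders of the operations on each machine and within each job, it is optimal to start every operation as early as possible. In particular, the optimal makespan $\mathrm{OPT}$ is an integer.

Until Section 4, every job has at most two operations. A job with two operations has *route* $(i,k)$ if its *first* operation is on machine $i$ and its *second* is on machine $k$. A *cut* of this job is any time from the completion of its first operation to the start of its second, inclusive. The operations of the other jobs are called *single*.

Fix a horizon $T$. A schedule is *standard* if, on each machine $i$,

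- the first operations fill the positions $(0,x_i]$, for some $x_i$;
- the second operations fill an interval of positions ending at $W_i(T)$;
- the single operations lie consecutively in between.

As in Jackson's rule [Jac56], any schedule of makespan at most $T$ can be made standard. One keeps the order of the first operations and that of the second operations. The former then only move earlier, and the latter only move later.

**Fact 2.1.** *In a standard schedule, let $J$ be a set of two-operation jobs with cuts $\pi_j$, listed by nondecreasing cut. Let $j\in J$ have route $(i,k)$. Let $f$ be the total length of the first operations on $i$ of the jobs up to and including $j$. Let $g$ be the total length of the second operations on $k$ of the jobs from $j$ on. Then*
$$\varphi_i(f)\le\pi_j\le\psi_k(W_k(T)-g).$$

*Proof.* The operations counted in $f$ are complete at time $\pi_j$, so $f\le W_i(\pi_j)$. Those counted in $g$ run within $[\pi_j,T]$, so $g\le W_k(T)-W_k(\pi_j)$. ∎

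Call a standard schedule *balanced* if every job $j$ with a route $(i,k)$ satisfies
$$\psi_i(x_i-p_{ij})<\varphi_k(x_k+p_{kj}).\tag{1}$$
Job $j$ starts no later than the left side of (1) and completes no earlier than the right side. Thus, in a balanced schedule, the time $\varphi_k(x_k+p_{kj})$ lies between the start and the completion of $j$.

**Theorem 2.2.** *If some schedule has makespan at most $T$, then there is a balanced schedule with horizon $T$.*

*Proof.* Write $\theta_i=\varphi_i(x_i)$, a nonnegative integer. Choose a standard schedule minimizing $\sum_i 3^{\theta_i}$. Suppose that a job $j$ with route $(i,k)$ violates (1). We reverse its route.

Delete both operations of $j$ and close the gaps. This moves first operations on $i$ earlier and second operations on $k$ later. Put the operation of $j$ on $k$ directly after the first operations of $k$. Put its operation on $i$ directly before the second operations of $i$. The single operations still fit, since no load has changed.

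Job $j$ now leaves $k$ at time $\varphi_k(x_k+p_{kj})$ and starts on $i$ no earlier than $\psi_i(x_i-p_{ij})$. As (1) fails, the new schedule is feasible. The new values $\theta_i',\theta_k'$ are both at most $\psi_i(x_i-p_{ij})<\theta_i$. Hence $3^{\theta_i'}+3^{\theta_k'}<3^{\theta_i}$, contradicting minimality. ∎

**Corollary 2.3.** *Suppose that machines $i$ and $k$ have at most $h$ holes together. In a balanced schedule, cuts for the jobs with route $(i,k)$ can be chosen so that they take at most $6h+6$ values.*

*Proof.* Let $Z$ consist of $\theta_i$, $\theta_k$ and the endpoints of the holes of $i$ and $k$. Let a job $j$ with route $(i,k)$ start at time $u$ and complete at time $v$. We claim that $Z$ meets the open interval $(u,v)$.

Suppose not. Both machines do some work in $(u,v)$, so both are available throughout it. Since $\theta_i>u$ and $\theta_k<v$, we also have $\theta_i\ge v$ and $\theta_k\le u$. Therefore
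$$\varphi_k(x_k+p_{kj})\le u+p_{kj}\le v-p_{ij}\le\psi_i(x_i-p_{ij}),$$
contrary to (1).

So some $z\in Z$ is either a cut of $j$ or an interior point of one of its running intervals. For each $z$, the latter holds for at most two jobs with this route. Hence $3|Z|$ values suffice. ∎

A *group* is the set of all jobs with a given route and a given chosen cut. List the two-operation jobs by nondecreasing cut, keeping each group together, and rearrange the first and the second operations on every machine in this order. By Fact 2.1 the schedule stays feasible, and it stays balanced because the $x_i$ are unchanged.

We call the result a *grouped* schedule. In it, each group behaves like one job: its first operations are consecutive, its second operations are consecutive, and the former end before the latter begin.

## 3 Algorithms for the Resumable Open Shop

This section proves the following three results.

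**Theorem 3.1.** *The resumable open shop with $m$ machines, at most two operations per job and any number of holes can be solved in time $P^{O(m)}\,\mathrm{poly}(|I|)$.*

**Theorem 3.2.** *The resumable two-machine open shop with one hole on each machine has an FPTAS.*

**Theorem 3.3.** *Unless P = NP, the resumable two-machine open shop has no FPTAS when one machine has two holes and the other has none.*

They are proved in Sections 3.1, 3.2 and 3.3, respectively. We make no attempt to optimize the exponents of the running times.

### 3.1 Many Holes and Dynamic Programming

With many holes, Corollary 2.3 allows too many groups to enumerate. We use (1) in another way: it determines the order of the jobs, up to a bounded number of displaced jobs at each moment. Write $[q]=\{1,\dots,q\}$, and let $\triangle$ denote symmetric difference.

**Algorithm 1** (decides whether $\mathrm{OPT}\le T$). Reject if $L_i>W_i(T)$ for some $i$. Otherwise do the following for all integer vectors $x,y$ with $0\le x_i,y_i\le L_i$.

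1. Order the machines by nondecreasing $\theta_i=\varphi_i(x_i)$. Call a route $(i,k)$ *forward* if $i$ precedes $k$, and *backward* otherwise.
2. For each two-operation job $j$, let $(i,k)$ be the backward one of its two possible routes, and set $\tau_j=\varphi_k(x_k+p_{kj})$. Number these jobs $1,\dots,n'$ by nondecreasing $\tau_j$. Let
$$\mathcal F=\{[q]\triangle E:\ 0\le q\le n',\ E\subseteq[n'],\ |E|\le 2m\}.$$
3. Build a directed graph on the states $(S,e,f,g)$, where $S\in\mathcal F$ and $e,f,g\in\{0,\dots,P\}^m$. Let $j\notin S$ have backward route $(i,k)$, with $S\cup\{j\}\in\mathcal F$. The following arcs add $j$ to $S$.
   - A *forward arc* adds $p_{kj}$ to $e_k$.
   - A *backward arc* adds $p_{ij}$ to $f_i$ and $p_{kj}$ to $g_k$. It is present only if
   $$\varphi_i(f_i+p_{ij})\le\psi_k(W_k(T)-y_k+g_k).\tag{2}$$
4. Accept if a path leads from $(\varnothing,0,0,0)$ to a state with $S=[n']$, $e+f=x$ and $g=y$.

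Reject if no pair $x,y$ is accepted.

**Lemma 3.4.** *Algorithm 1 accepts if and only if $\mathrm{OPT}\le T$. An accepting path yields a schedule of makespan at most $T$.*

*Proof.* ($\Rightarrow$) Route each job according to its arc. Schedule each machine $i$ as follows.

- Fill $(0,x_i]$ with the first operations of the backward jobs, in path order, followed by those of the forward jobs.
- Fill the last $y_i$ positions up to $W_i(T)$ with the second operations of the backward jobs, in path order.
- Put all other operations in between. They fit because $L_i\le W_i(T)$.

A backward job is feasible by (2). A forward job with route $(k,i)$ leaves $k$ by time $\theta_k\le\theta_i$, and starts on $i$ no earlier than $\theta_i$.

($\Leftarrow$) Take a balanced schedule and its vector $x$. Let $y_k$ be the total length of the second operations of backward jobs on $k$. For a backward job, let $\pi_j$ be its cut nearest to $\tau_j$. For a forward job, set $\pi_j=\tau_j$; this serves only as a sorting key.

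Add the jobs in lexicographic order of $(\pi_j,j)$, each by the arc of its route. Fact 2.1, applied to the backward jobs, gives (2). It remains to show that every prefix of this order belongs to $\mathcal F$.

A nonempty prefix has the form $S=\{j:(\pi_j,j)\le(t,l)\}$. The set $\{j:(\tau_j,j)\le(t,l)\}$ equals $[q]$ for some $q$. Let $j\in S\triangle[q]$. Then $\pi_j\ne\tau_j$, so $j$ is backward, and $t$ lies in the closed interval between $\pi_j$ and $\tau_j$.

By (1), $\tau_j$ lies between the start and the completion of $j$. As $\pi_j$ is the nearest cut, that closed interval is contained in a closed running interval of $j$. On each machine, at most two closed running intervals contain $t$. Hence $|S\triangle[q]|\le2m$. ∎

*Proof of Theorem 3.1.* There are at most $(P+1)^{2m}$ pairs $x,y$, and each graph has at most $(n+1)^{2m+1}(P+1)^{3m}$ states. Here $n\le P$, and $W_i,\varphi_i,\psi_i$ can be evaluated in polynomial time. Finally, $\mathrm{OPT}$ is at most $P$ plus the end of the last hole, so binary search on $T$ needs polynomially many calls. ∎

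### 3.2 One Hole per Machine and Rounding

Call the machines $A$ and $B$, with holes $[s_A,t_A]$ and $[s_B,t_B]$, where $t_B\le t_A$. Let $a_j,b_j$ be the lengths of job $j$ on $A$ and $B$. Write $a(S),b(S)$ for their sums over a set $S$. In a sequence of jobs, $b({\le}j)$ is the sum over the jobs up to and including $j$; the notation $a({\ge}j)$, $a({<}j)$, $b({>}j)$ is analogous.

Fix a *Johnson order*: first the jobs with $b_j\le a_j$ by nondecreasing $b_j$, then the others by nonincreasing $a_j$. By Johnson's theorem [Joh54], its restriction to any set $S$ minimizes
$$\max_{j\in S}\,\bigl(b({\le}j)+a({\ge}j)\bigr)$$
over all orders of $S$. Denote this minimum by $C(S)$, with $C(\varnothing)=0$.

Given $0<\epsilon\le1$, set
$$\rho=\frac{\epsilon P}{30n},\qquad \delta=\frac{\rho}{42},\qquad \eta=12\rho .$$

**Lemma 3.5.** *Suppose that there are at most 42 labels, and that each job of some set has a list of permitted labels, with an integer weight for each. In time polynomial in the input length and $1/\epsilon$, we can compute a family of permitted labelings with the following property. For every permitted labeling, with label classes $S_\gamma$, the family contains one with classes $S'_\gamma$ such that*

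- *its total weight is no larger;*
- *for each $\gamma$, we have $|S'_\gamma|=|S_\gamma|$, and each of $a,b,C$ differs on $S'_\gamma$ and $S_\gamma$ by less than $\delta$.*

*Proof.* Round all lengths down to multiples of $\delta/(n+1)$. The *signature* of a labeling records, for each class, its cardinality and the values $\hat a,\hat b,\hat C$ computed from the rounded lengths in the fixed Johnson order. There are $(n/\epsilon)^{O(1)}$ signatures.

Scan the jobs in Johnson order. Appending $j$ to a class changes $\hat C$ to $\max\{\hat C,\hat b+\hat b_j\}+\hat a_j$. So the new signature depends only on the old one, on $j$ and on its label. Dynamic programming therefore finds a labeling of minimum weight for each attainable signature. Each of $a,b,C$ is a sum, or a maximum of sums, of at most $n+1$ lengths. Equal signatures thus imply differences less than $\delta$. ∎

We call the second labeling a *representative* of the first.

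**Algorithm 2.**

1. Find the best schedule, if any, in which each machine finishes before its hole.
2. For every guess described in Lemmas 3.6 and 3.7, compute the families of Lemma 3.5. Each resulting labeling specifies the routes and the order on both machines. Compute the earliest-start schedule for these orders.
3. Return the best schedule found.

In the analysis we put $T=\mathrm{OPT}\ge P/2$. The algorithm does not need to know $T$. By Corollary 2.3, there is a grouped schedule with horizon $T$ and at most 18 groups per route. We label its groups by their route and their rank in the schedule.

**Lemma 3.6.** *If $t_A\le T$, then Step 2 finds a schedule of makespan at most $T+3\rho$.*

*Proof.* For $i\in\{A,B\}$, consider the groups that start on $i$ and leave it by time $s_i$. Let $e_i$ be their total length on $i$. Guess the labels of these groups, and guess which of $e_A,e_B$ is to be the weight in Lemma 3.5.

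Arrange the groups of a representative in the same order as before, in standard form with horizon $T+3\rho$. Both machines gain $3\rho$ positions, and every sum over groups changes by less than $\rho$. So the second operations of each group start at least $2\rho$ positions later, and hence at least $2\rho$ later in time. Its first operations end less than $\rho$ later in time, unless their final position moves from at most $s_i$ to more than $s_i$. Call this event a *crossing* on $i$.

If $e_A\le s_A-\rho$, take $e_B$ as the weight. Then there is no crossing on either machine.

Otherwise take $e_A$ as the weight. Then crossings occur only on $B$, and a crossing group leaves $B$ by time $t_B+\rho$. All second operations on $A$ originally started at positions at least $e_A>s_A-\rho$. They now start at positions beyond $s_A+\rho$, that is, after time $t_A+\rho\ge t_B+\rho$.

In both cases the schedule is feasible. ∎

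In the next case machine $A$ has a hard deadline, so extending the horizon does not help it.

**Lemma 3.7.** *If $t_B\le T<t_A$, then Step 2 finds a schedule of makespan at most $T+2\rho+n\eta$.*

*Proof.* Write $s=s_B$, $t=t_B$, $\Delta=t-s$ and $D=\min\{s_A,T\}=W_A(T)$. In the grouped schedule, let $F$ and $G$ be the sets of jobs with routes $(A,B)$ and $(B,A)$.

Call a sequence of jobs *admissible* if all its members satisfy
$$\varphi_B(b({\le}j))+a({\ge}j)\le D .$$
This says that the sequence can be run at the beginning of $B$, and on $A$ so as to end at time $D$. The grouped schedule gives an admissible order of $G$. For $j\in G$, condition (1) gives $\varphi_B(b(G)-b_j)<a(F)+a_j$. Since $a(F)+a(G)\le D$, it follows that
$$\varphi_B(b(G)-b_j)+a(G)-a_j\le D.\tag{3}$$

Let $R$ be the set of two-operation jobs with $b_j<\eta$. Remove $R$ from $F$ and $G$; we schedule it separately at the end of the proof. Admissibility and (3) are preserved. For the remaining set $G$, put
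$$\lambda_1=a(G)+b(G)-D,\qquad\lambda_2=\lambda_1+\Delta,\qquad\mu=b(G)-s.$$
By (3), every $j\in G$ satisfies
$$a_j+b_j\ge\lambda_1,\qquad\text{and}\qquad a_j+b_j\ge\lambda_2\ \text{ if } b_j<\mu.\tag{4}$$

*Tight jobs.* For an admissible order of $G$, let $G_1$ consist of the jobs that leave $B$ by time $s$, and let $G_2=G\setminus G_1$. Choose the order to maximize $|G_1|$, and then put each of $G_1,G_2$ in Johnson order. Define the *slack* of $j\in G_r$, for $r=1,2$, as
$$a({<}j)+b({>}j)-\lambda_r\;=\;D-(r-1)\Delta-b({\le}j)-a({\ge}j).$$
All slacks were nonnegative before the reordering, and by Johnson's theorem they remain so. Hence the order is still admissible.

By maximality, the first job $g$ of $G_2$, if there is one, has $b(G_1)+b_g>s$. Thus $b(G_2\setminus\{g\})<\mu$. By (4), every job of $G_2\setminus\{g\}$ has $a_j+b_j\ge\lambda_2$.

Call a job *tight* if its slack is less than $\rho$. Let $Z_r$ be the segment of $G_r$ from its first to its last tight job. Split the sequence into six consecutive blocks:
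$$G_1=X_1\,Z_1\,X_2,\qquad G_2=Y_1\,Z_2\,Y_2 .$$
If $Z_1$ is empty we set $X_1=G_1$, and if $Z_2$ is empty we set $Y_2=G_2$.

The jobs strictly between two tight jobs of $G_r$ have total length less than $\lambda_r+\rho$ on each machine. Each of them has $a_j+b_j\ge\max\{\lambda_r,\eta\}$, and
$$3\max\{\lambda_r,\eta\}>2(\lambda_r+\rho).\tag{5}$$
So there are at most two such jobs, and $|Z_1|,|Z_2|\le4$.

Say that $G$ is *separated* if there is a number $y$ such that all but at most seven jobs $j\in G$ satisfy: $j\in G_1$ if and only if $b_j>y$.

**Claim 3.8.** *If $Z_1\ne\varnothing$, then one of the following holds.*

*(i) $G$ is separated, $|X_2|\le2$ and $|Y_1|\le3$.*

*(ii) $|X_1|\le1$, and for some $y$ the set $G$ consists of all jobs of the instance with $a_j>y$ and at most two others.*

*Proof.* Let $\Lambda=\lambda_1+\rho$, and let $z\in Z_1$ be tight. Then $a(X_1)<\Lambda$ and $b(X_2\cup G_2)<\Lambda$. If $\Lambda\le\eta$, then $X_2$ and $G_2$ are empty and (i) holds.

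So assume $\Lambda>\eta=12\rho$. Call $j\in G$ *short* if $b_j\le\Lambda/3$. By (4), a short job has $a_j\ge2\Lambda/3-\rho>\Lambda/2$. Hence $X_1$ contains at most one short job. Also, $X_2\cup G_2$ contains at most two jobs that are not short.

Suppose that $X_2$ has no short job. Then $|X_2|\le2$, and $G$ is separated by $y=\Lambda/3$ with at most $1+4+2$ exceptions. If $Y_1\ne\varnothing$, then $Z_2\ne\varnothing$, so $a(Y_1)<\lambda_2+\rho$. Moreover $b(Y_1)<\Lambda\le\lambda_2+\rho$. By (5), $Y_1$ has at most two jobs besides $g$. This gives (i).

Suppose instead that $X_2$ has a short job $q$. Since $b_q<a_q$, the Johnson order implies that every job before $q$ has $b_j\le a_j$ and $b_j\le b_q$, and so is short. Hence $|X_1|\le1$, and all but at most two jobs of $G$ are short. Tightness of $z$ gives
$$D-a(G)<b({\le}z)-a({<}z)+\rho\le b_z+\rho<\Lambda/2 .$$
The jobs outside $G$ have total length at most $D-a(G)$ on $A$. So every job with $a_j>\Lambda/2$ belongs to $G$, and (ii) holds with $y=\Lambda/2$. ∎

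**Claim 3.9.** *If $Z_2\ne\varnothing$ and $D-a(G)<t+2\rho$, then $G$ is separated.*

*Proof.* If $|G_2|=1$, take $y=0$. Otherwise $\mu>b(G_2\setminus\{g\})\ge\eta=12\rho$. Let $\Lambda=\lambda_2+\rho$. Since $\lambda_2-\mu=a(G)-D+t>-2\rho$, we have $\Lambda>\mu-\rho$. Since $G_2$ has a tight job, $a(G_1)<\Lambda$.

By (4), a job of $G_1$ with $b_j\le\mu/3$ has $a_j\ge\Lambda-\rho-\mu/3>\Lambda/2$. There is therefore at most one such job. At most three jobs of $G_2$, including $g$, have $b_j>\mu/3$. Take $y=\mu/3$. ∎

*The constraints that must hold exactly.* Label the two-operation jobs outside $R$ by the groups of $F$ and the six blocks of $G$. To *fix* a block of bounded size means to guess it, to permit only its label for its jobs, and to forbid that label for all other jobs. We always fix $Z_1$ and $Z_2$. Define
$$w_1=b(X_1\cup X_2),\qquad w_2=b(Y_1)+a(Y_2),\qquad w_3=b(X_1)+a(X_2\cup Y_1\cup Y_2).$$

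Use primes for a representative. We claim that the sequence $G'=X_1'Z_1X_2'Y_1'Z_2Y_2'$, with each block in Johnson order, is admissible provided that

- (E1) $w_1'\le w_1$;
- (E2) $w_1'+w_2'\le w_1+w_2$, if $Z_2\ne\varnothing$;
- (E3) $w_3'\le w_3$, if $Z_1\neq\varnothing$.

Indeed, (E1) ensures that the first three blocks still leave $B$ by time $s$. Conditions (E2) and (E3) ensure that no slack in $Z_2$ or $Z_1$ decreases. For any other nonempty block $S$, the largest value of $b({\le}j)+a({\ge}j)$ in the block is
$$b(\text{earlier blocks})+C(S)+a(\text{later blocks}).$$
This changes by less than $\rho$, and $S$ had no tight job.

If $D-a(G)\ge t+2\rho$, then (E1) is not needed. In that case the first three blocks leave $B$ by time $\varphi_B(s+\rho)=t+\rho\le D-a(G')$, before any job of $G'$ starts on $A$.

*Meeting the constraints.* If $G$ is separated, we can obtain $w_1'\le w_1$ and $w_2'\le w_2$ at the same time. Guess the threshold set and the exceptions. This partitions the two-operation jobs outside $R$ into sets $N_1\supseteq G_1$ and $N_2\supseteq G_2$. Apply Lemma 3.5 twice:

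- to $N_1$, with the labels of $F$ and $G_1$ and with weight $w_1$;
- to $N_2$, with the labels of $F$ and $G_2$ and with weight $w_2$.

Combine the two families in all ways. There are at most $2\cdot18+6=42$ classes in total, so every sum over groups or blocks still changes by less than $\rho$.

Suppose that $Z_1\ne\varnothing$ and Claim 3.8(i) holds. Fix $X_2$ and $Y_1$ as well, and use the separation. Then $w_3-w_1-w_2$ is a constant, so (E1)–(E3) all hold.

Otherwise, either $Z_1=\varnothing$ and (E3) is void, or Claim 3.8(ii) holds. In the latter case fix $X_1$, guess $G$, and require that exactly the jobs of $G$ receive block labels. Then $w_3'=w_3$. Keeping these restrictions, we meet the other two conditions as follows.

- If $Z_2=\varnothing$, use the weight $w_1$.
- If $Z_2\ne\varnothing$ and $D-a(G)\ge t+2\rho$, use the weight $w_1+w_2$.
- In the remaining case $G$ is separated by Claim 3.9, and we use the separation.

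There are at most $n+1$ threshold sets of each kind, and only a bounded number of individual jobs is guessed. So the number of guesses is polynomial, and one of them gives an admissible $G'$.

*The schedule.* On $A$, run the groups of $F'$ from time $0$, then $R$ and the single operations, and run $G'$ so as to end at $D$. Everything fits because $L_A\le D$. On $B$, run $G'$ from time $0$, then the single operations, and run the groups of $F'$ so as to end at $T+2\rho$. Run $R$ after that.

Each group of $F'$ leaves $A$ less than $\rho$ later than in the grouped schedule. Since $t\le T$, it starts on $B$ at least $\rho$ later. The jobs of $R$ leave $A$ by time $D\le T$ and need at most $n\eta$ time on $B$. The schedule is therefore feasible and has the stated makespan. ∎

*Proof of Theorem 3.2.* For Step 1 we use the following result [SS93, AHW03]. Given a two-machine open shop without holes and two numbers $D_A,D_B$, one can decide in polynomial time whether the machines can finish by $D_A$ and $D_B$, respectively, and construct such a schedule. Binary search on $U$, with $D_i=\min\{s_i,U\}$, then implements Step 1.

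If $T<t_B$, an optimal schedule does no work after a hole, so Step 1 is optimal. Otherwise Lemma 3.6 or Lemma 3.7 gives makespan at most $T+14n\rho\le(1+\epsilon)T$. The running time is polynomial in $|I|$ and $1/\epsilon$. ∎

### 3.3 Two Holes on One Machine

*Proof of Theorem 3.3.* Take an instance of Partition: positive integers $c_1,\dots,c_n$ with sum $2E$, where $n\ge2$. Create jobs with $a_j=c_j$ and $b_j=2E$, and put $T=2nE$. Machine $A$ has the holes $[E,T-E]$ and $[T,T+E]$. Machine $B$ has none.

Suppose that a set $F$ has $a(F)=E$, and let $G$ be its complement. On $A$, run $F$ in $[0,E]$ and $G$ in $[T-E,T]$. On $B$, run $G$ and then $F$. Both sets are nonempty, so $B$ switches between them at a time in $[2E,T-2E]$. This schedule is feasible and has makespan $T$.

Conversely, consider a schedule of makespan at most $T+E$. Machine $A$ must be busy throughout $[0,E]$ and $[T-E,T]$. Suppose that some job is interrupted by the first hole. Its operation on $B$ has length $2E$, so it cannot precede its operation on $A$. It thus starts after $T-E$ and ends after $T+E$, a contradiction. Hence the jobs run on $A$ in $[0,E]$ solve the Partition instance.

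An FPTAS with $\epsilon=1/(2n)$ would therefore decide Partition in polynomial time. ∎

## 4 Application to the Classical Open Shop

We now consider $Om\,||\,C_{\max}$ without holes, and allow $k$ jobs to have more than two operations. The problem is NP-hard already for $m=3$ and $k=1$ [GS76]. To *merge* a set of jobs is to replace it by one job whose length on each machine is their total length there. Any schedule of the merged instance gives a schedule of the original one with the same makespan.

**Theorem 4.1.** *Let $M=m(k+1)$. The jobs can be merged into at most $K=k+M+30M^2$ jobs without changing the optimal makespan.*

*Proof.* Fix an optimal schedule with integer start times and makespan $T$. Keep the operations of the $k$ exceptional jobs in place. They divide the rest of $[0,T]$ into at most $k+1$ windows on each machine.

Regard each window as a separate machine, with at most two holes covering the remainder of $[0,T]$. Assign every other operation to the window that contains it. This is a feasible instance with horizon $T$, at most $M$ machines and at most two operations per job.

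By Theorem 2.2 and Corollary 2.3 with $h=4$, it has a grouped schedule with at most 30 groups per route. Every operation stays within its window, so none is interrupted. Merge each group, and merge the single operations of each window. Together with the exceptional jobs, this gives a schedule of at most $K$ jobs with makespan at most $T$. ∎

**Corollary 4.2.** *For fixed $m$ and $k$, the problem has a pseudo-polynomial algorithm and an FPTAS.*

*Proof.* Dynamic programming over the jobs lists all $K\times m$ matrices of lengths that can be obtained by merging. There are at most $(P+1)^{Km}$ of them. Each is solved by trying all orders of its operations, and by Theorem 4.1 the best result is optimal.

For the FPTAS, round every positive length up to a multiple of $\kappa=\epsilon P/(m^2n)$. For fixed orders, the makespan is the length of a longest chain of at most $mn$ operations. So the optimum grows by at most $mn\kappa=\epsilon P/m\le\epsilon\,\mathrm{OPT}$. In units of $\kappa$, the total length is at most $m^2n/\epsilon+mn$, and the exact algorithm runs in time polynomial in $n$ and $1/\epsilon$. ∎

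## 5 Conclusion

We have shown that the resumable two-machine open shop is solvable in pseudo-polynomial time for every pattern of holes. Assuming P ≠ NP, it has an FPTAS exactly when each machine is limited to one hole. The pseudo-polynomial algorithm extends to any fixed number of machines with two operations per job.

We do not settle $O3\,||\,C_{\max}$ with an unbounded number of three-operation jobs. The exchange in Theorem 2.2 moves first operations earlier and second operations later, whereas a middle operation may be unable to move in either direction. It would also be interesting to know whether the exponent in Theorem 3.1 must grow with $m$.
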